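# Which Stackelberg Games Are Learnable? An Exact Characterization for Arbitrary Losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize agnostic learnability for every bounded, context-dependent loss with finitely many outcomes. This includes every structured Stackelberg game. A single scale-sensitive dimension gives the exact limiting excess loss in PAC learning, in smoothed online learning, and in smoothed online learning with bandit feedback. When the dimension grows polynomially, we determine the optimal full-feedback regret exponent. We also determine the realizable sample complexity of structured Stackelberg games, up to factors that depend only on the number of types. Finally, we disprove the conjecture of Attias, Hanneke, Kalavasis, Karbasi and Velegkas that the scaled DS dimension characterizes realizable regression.

## 1. Introduction

Balcan, Fragkia and Harris [1] ask in which structured Stackelberg games a leader can learn, and which dimension decides this. They answer for realizable online learning with observed follower types. For realizable PAC learning they prove a lower bound and an upper bound using two different dimensions, SN and SG. They leave the agnostic, smoothed and bandit problems open.

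The leader's loss is asymmetric and context-dependent, and one strategy may be good against several types. Their question therefore calls for a learning theory for arbitrary losses.

**Best previous results.**

- *Agnostic PAC learning.* Characterizations are known for particular families of losses. These include the absolute loss [2], the multiclass loss [3], finite-label losses with identity of indiscernibles [4], and forgiving 0–1 losses [5]. For the absolute loss, the exact scale of learnability is known [6, 7].
- *Realizable PAC learning.* Bressan et al. [8] characterize the attainable cost-sensitive losses with finitely many labels. Hanneke et al. [9] characterize learning with several correct answers by a box dimension, with sample bounds tight up to logarithms. Their agnostic benchmark charges a hypothesis for every mispredicted label set. With full feedback, agnostic and realizable learnability then coincide. For regret against policies they do not (§2).
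- *Adversarial contexts.* Raman, Subedi and Tewari [10] characterize full-feedback online learning for bounded losses by a sequential minimax dimension. If it is $O(\gamma^{-p})$, their regret bound is $\tilde O(T^{(p+1)/(p+2)})$. For the multiclass loss, the optimal regret is determined in [11].
- *Smoothed contexts.* Finite VC or fat-shattering dimension suffices [12, 13]. For general losses these conditions are not necessary.
- *Realizable regression.* Attias et al. [14] characterize learnability through one-inclusion graphs. They prove that finite scaled DS dimension is necessary and conjecture that it is sufficient.

**What is new.**

1. Theorem 1 characterizes agnostic PAC, smoothed and bandit learning with no structural assumption on the loss. It also gives the exact limiting excess loss of unlearnable problems.
2. Theorem 2 improves the exponent of [10], for finitely many outcomes, to the optimal $\max\{1/2,\,p/(p+1)\}$.
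3. Theorem 3 closes the PAC gap of [1]. Its qualitative content is close to [8, 9]. The new part is the tight rate, without logarithmic factors.
4. Theorem 4 disproves the conjecture of [14]. A similar failure for a DS dimension of set-valued hypotheses appears in [9, Theorem D]. To our knowledge, the regression conjecture was open.

## 2. Model and results

A *decision problem* consists of:

- a set $Z$ of contexts and a set $X$ of actions;
- a set $[K]$ of outcomes, with $K\ge2$;
- a known loss $\ell:Z\times X\times[K]\to[0,1]$;
- a nonempty class $\mathcal F$ of *benchmarks* $f:Z\times[K]\to[0,1]$.

A policy $\pi:Z\to X$ gives the benchmark $f(z,y)=\ell(z,\pi(z),y)$. A *lottery* $q$ is a finitely supported distribution on $X$, and $\ell(z,q,y)$ is its expected loss.

We take $Z$ countable to avoid measure theory. No bound depends on $Z$, and the proofs apply whenever the objects involved are measurable.

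**Stackelberg games.** Here $x$ is the leader's commitment, $y$ is the follower's type, and $\ell=1-u(z,x,\mathrm{br}_y(z,x))$, where $\mathrm{br}_y$ is the best response. A lottery is a private randomization over commitments.

Let $\mathcal H\subseteq[K]^Z$. The agnostic problem of [1] uses the policies $\pi_h$ that play optimally against $h(z)$. For the realizable problem, let $f_h(z,y)=\inf_x\ell(z,x,y)$ if $h(z)=y$, and $f_h(z,y)=1$ otherwise. On realizable sequences, regret against these benchmarks is the Stackelberg regret of [1].

**PAC learning.** Let $\varepsilon_T$ be the minimax expected excess loss over $\inf_f\mathbb E_Pf$, given $T$ samples from an arbitrary distribution $P$ on $Z\times[K]$.

**Smoothed online learning.** The learner knows $\sigma\in(0,1]$ and a distribution $\mu$ on $Z$. In round $t$, an adaptive adversary draws $z_t$ from a law bounded by $\mu/\sigma$ and then chooses $y_t$. The learner sees $z_t$, plays $x_t$, and then sees $y_t$. The regret is
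$$\mathbb E\Big[\sum_{t\le T}\ell(z_t,x_t,y_t)-\inf_{f\in\mathcal F}\sum_{t\le T}f(z_t,y_t)\Big].$$
Let $R_T^\sigma$ be the supremum over $\mu$ of the minimax regret. We write $\sigma=0$ for unrestricted contexts.

**Bandit feedback.** Define $\bar R_T^\sigma$ in the same way, except that the learner sees only its own loss. Observing the follower's action lies between these two kinds of feedback.

**The dimension.** For a vector of targets $\theta\in[0,1]^K$, put
$$\operatorname{gap}_z(\theta)=\inf_q\max_y\,[\ell(z,q,y)-\theta_y].$$
A *$\gamma$-challenge* is a pair $(z,\theta)$ with $\operatorname{gap}_z(\theta)>\gamma$.

A class $V\subseteq\mathcal F$ *shatters* a sequence $(z_1,\theta^1),\dots,(z_k,\theta^k)$ if for every $y\in[K]^k$ some $f\in V$ satisfies
$$f(z_i,y_i)\le\theta^i_{y_i}\quad\text{for all }i.$$
Contexts may repeat. The empty sequence is shattered exactly when $V\neq\emptyset$.

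The **challenge dimension** $d_\gamma$ is the supremum of the lengths of sequences of $\gamma$-challenges shattered by $\mathcal F$. Thus the class can meet all targets in hindsight, although at each context no lottery comes within $\gamma$ of them in advance.

The sequential version $s_\gamma\ge d_\gamma$ uses complete $K$-ary trees of $\gamma$-challenges, in which the targets along each path are met by some $f$. It is at most the dimension of [10]. For total or partial binary classes and $0\le\gamma<1/2$, the dimension $d_\gamma$ is the VC dimension.

**Theorem 1 (exact characterization).** *For every decision problem and every $\sigma\in(0,1]$,*
$$\lim_{T\to\infty}\varepsilon_T=\lim_{T\to\infty}\frac{R_T^\sigma}{T}=\lim_{T\to\infty}\frac{\bar R_T^\sigma}{T}=\gamma^*:=\inf\{\gamma\in\mathbb R:d_\gamma<\infty\}.$$
*In particular, learning is possible in each model if and only if $d_\gamma<\infty$ for all $\gamma>0$.*

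*Quantitatively, $\varepsilon_T$, $R_T^\sigma/T$ and $\bar R_T^\sigma/T$ are all at least $\gamma-2T/d_\gamma$ when $d_\gamma\ge1$. With $\Lambda=\ln(2KT/\sigma)$ and a universal constant $C$,*
$$\varepsilon_T,\ \frac{R_T^\sigma}T\le\gamma+CK\Lambda\sqrt{\frac{d_\gamma+1}T},\qquad \frac{\bar R_T^\sigma}T\le\gamma+CK^{3/2}\Lambda\sqrt{\frac{d_\gamma+1}T}.$$

*For $\sigma=0$, both online limits equal $\inf\{\gamma:s_\gamma<\infty\}$.*

The PAC and smoothed full-feedback limits extend to every continuous loss on compact action and outcome spaces (§4.4).

**Theorem 2 (optimal exponent).** *Let $p>0$ and $\alpha=\max\{1/2,\,p/(p+1)\}$, and fix $K$. If $d_\gamma=O(\gamma^{-p})$ on $(0,1]$, then $T\varepsilon_T$ and $R_T^\sigma$ are at most $T^\alpha\operatorname{polylog}(T/\sigma)$. If $s_\gamma=O(\gamma^{-p})$, then $R^0_T\le T^\alpha\operatorname{polylog}T$.*

*For every $p$, some two-type Stackelberg game has $s_\gamma=O(\gamma^{-p})$ and makes all three quantities $\Omega(T^\alpha)$.*

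Next consider the realizable PAC model of [1]. Put $r(z,x,y)=\ell(z,x,y)-\inf_{x'}\ell(z,x',y)$ and fix $\gamma>0$. Let $m(\epsilon,\delta,\gamma)$ be the number of samples a deterministic learner needs so that, with probability $1-\delta$, it has $r>\gamma$ on at most an $\epsilon$ fraction of contexts.

Call $B\subseteq[K]$ a *conflict* at $z$ if no $x$ has $r(z,x,y)\le\gamma$ for all $y\in B$. Let $b_\gamma$ be the supremum of $k$ such that the restriction of $\mathcal H$ to some $z_1,\dots,z_k$ contains a product $B_1\times\dots\times B_k$ of conflicts.

**Theorem 3 (realizable sample complexity).** *If $b_\gamma\ge2$ and $\epsilon,\delta<1/(4K)$, then*
$$m(\epsilon,\delta,\gamma)=\Theta_K\!\left(\frac{b_\gamma+\ln(1/\delta)}{\epsilon}\right).$$
*The upper bound holds for all $b_\gamma$.*

For $\mathcal H\subseteq[0,1]^Z$, a *$\gamma$-pseudo-cube* on $S\subseteq Z$ is a finite nonempty $W\subseteq\mathcal H|_S$ with the following property. For every $w\in W$ and $z\in S$, some $w'\in W$ agrees with $w$ off $z$ and has $|w(z)-w'(z)|>\gamma$. The *$\gamma$-DS dimension* is the largest such $|S|$. Requiring all neighbors to be far apart only lowers the dimension, so the next theorem covers that convention too.

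**Theorem 4 (the scaled DS conjecture is false).** *There is a countable class $\mathcal H\subseteq(0,1)^Z$ whose $\gamma$-DS dimension is at most $\max\{1,\log_2(1/\gamma)\}$ for every $\gamma>0$, but which is not learnable. At every sample size, every learner has expected absolute error at least $1/16$ on some realizable distribution.*

A scaled Natarajan cube is a scaled pseudo-cube. Theorem 4 therefore also confirms the other conjecture of [14], that finite scaled Natarajan dimension is insufficient.

**The dimensions of [1] do not suffice.** In the following examples, each type has its own dominant action and $Z=\{1,2,\dots\}$.

- Take three types and three leader actions, with loss $\mathbf 1[x=y]$ and $\mathcal H=[3]^Z$. No pair of types conflicts, so the SN dimension is $0$. The triple conflicts for $\gamma<1/3$, so $b_\gamma=\infty$. (One extra context, on which all hypotheses agree, can make the types distinct in the sense of [1].)
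- Take two types with loss $\mathbf 1[x\ne y]$. Let $\mathcal H$ consist of the maps that equal $2$ at most once. For $\gamma<1/2$, the SG dimension is infinite but $b_\gamma=1$.
- Take four types, $\mathcal H=\{1,2\}^Z$, and two leader actions with losses $(0,2^{-z},0,1)$ and $(2^{-z},0,1,0)$. The optimal realizable regret, which is the Stackelberg–Littlestone dimension, is at most $1$. Yet the policies $\pi_h$ shatter the targets $(1,1,0,0)$ at any distinct contexts, so $\gamma^*\ge1/2$.

## 3. A Sauer–Shelah lemma for domination

A learnable class need not have a small cover. We show that it is *dominated* by a small family of randomized policies.

The proof uses the weight of shattered sequences as a potential. For binary labels, this idea appears in [15], and with a base measure in [16]. A version that counts boxes appears in [9]. Version spaces defined by loss thresholds appear in [10].

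Fix $T$, $\sigma>0$, $\mu$, and $\gamma$ with $d=d_\gamma<\infty$. Note that $\gamma\ge-1$, since otherwise the all-ones target is a challenge that can be repeated indefinitely. Put
$$M=2K(d+1)\ln\big(2eT(T+1)^K/\sigma\big).$$

**Lemma 5.** *To each nonempty $V\subseteq\mathcal F$ one can assign a set $A_V\subseteq Z$, lotteries $q_V(z)$, and subclasses $V^{z,y}\subseteq V$, called updates, such that:*

1. *$\mu(A_V)<\sigma/T$.*
2. *If $z\notin A_V$ and $f\in V\setminus V^{z,y}$, then $\ell(z,q_V(z),y)\le f(z,y)+\gamma+2/T$.*
3. *Every chain of updates from $\mathcal F$ to a nonempty class has length at most $M$.*

*If $s_\gamma<\infty$, one can instead take $A_V=\emptyset$ and $M=s_\gamma$.*

*Proof.* Let $G=\{0,1/T,\dots,1\}$ and $\lambda=2(d+1)T/\sigma$. Consider sequences of $\gamma$-challenges with targets in $G^K$. Give a sequence with contexts $z_1,\dots,z_k$ the weight
$$\frac{\lambda^k}{k!}\prod_{i\le k}\mu(z_i).$$
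Let $\Psi(V)$ be the total weight of the sequences shattered by $V$. For nonempty $V$,
$$1\le\Psi(V)\le\sum_{k\le d}\frac{(\lambda|G|^K)^k}{k!}\le\big(2eT|G|^K/\sigma\big)^{d+1}.\tag{1}$$

Write $V(z,y,a)=\{f\in V:f(z,y)\le a\}$. Let $\theta_y(z)$ be the least $a\in G$ such that
$$\Psi(V(z,y,a))\ge\Big(1-\frac1{2K}\Big)\Psi(V).$$
The value $a=1$ always qualifies. Define
$$V^{z,y}=V(z,y,\theta_y(z)-1/T),\qquad A_V=\{z:\operatorname{gap}_z(\theta(z))>\gamma\}.$$

*Property 3.* If $\theta_y(z)=0$, the update is empty. Otherwise, by minimality, it multiplies $\Psi$ by less than $1-1/(2K)$. Now apply (1).

*Property 2.* For $z\notin A_V$, choose $q_V(z)$ with $\ell(z,q_V(z),y)\le\theta_y(z)+\gamma+1/T$ for all $y$. On $A_V$, choose it arbitrarily. Any $f\in V\setminus V^{z,y}$ has $f(z,y)>\theta_y(z)-1/T$, which gives the claim.

*Property 1.* Fix $z\in A_V$. By a union bound, the sequences shattered by all $K$ classes $V(z,y,\theta_y(z))$ have total weight at least $\Psi(V)/2$.

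Prepend the challenge $(z,\theta(z))$ to such a sequence, of length $k$. The result is shattered by $V$, so $k+1\le d$. Its weight is the old weight times $\lambda\mu(z)/(k+1)$. Different choices of $z$ or of the old sequence give different results. Summing over them gives
$$\lambda\,\mu(A_V)\,\Psi(V)/2\le d\,\Psi(V).$$
Hence $\mu(A_V)\le2d/\lambda<\sigma/T$.

*Sequential version.* Set $s_\gamma(\emptyset)=-1$, and let $\theta_y(z)$ be the least $a\in G$ with $s_\gamma(V(z,y,a))=s_\gamma(V)$. Each update then lowers $s_\gamma$. If $(z,\theta(z))$ were a challenge, placing it at the root would give a shattered tree of depth $s_\gamma(V)+1$. So $A_V$ is empty. ∎

**Corollary 6 (dominating covers).** *On any set of at most $T$ contexts there are at most $(KT+1)^M$ lottery-valued policies, with $M$ evaluated at $\sigma=1$, such that the following holds. For every $f\in\mathcal F$, one of them satisfies*
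$$\ell(z,q(z),y)\le f(z,y)+\gamma+2/T$$
*at all these contexts and for all outcomes.*

*Proof.* Let $\mu$ be uniform on the set. By property 1, no $A_V$ meets it. Start from $\mathcal F$ and apply updates that retain $f$, at contexts in the set, for as long as possible. This stops within $M$ steps. Property 2 then applies to the final $q_V$. There are at most $(KT+1)^M$ such chains. ∎

Put $H=M\ln(KT+1)+M+2$. Thus $H=O(K^2(d_\gamma+1)\Lambda^2)$. For $\sigma=0$, use $M=s_\gamma$.

**Lemma 7 (experts).** *There is a family $\mathcal E$ of experts with $\ln(|\mathcal E|+1)\le H$. In round $t$, each expert uses only $z_1,\dots,z_t$ to propose a lottery and possibly to flag the round. Moreover:*

1. *For every context sequence and every $f$, some expert satisfies $\ell(z_t,q_t,y)\le f(z_t,y)+\gamma+2/T$ for all $y$ on all its unflagged rounds. We say that it matches $f$.*
2. *The largest number $F$ of flags raised by any expert satisfies $\mathbb EF\le H$.*

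*Proof.* As in [17], the experts guess the updates. An expert is a word $c\in\{0,\dots,K\}^T$ with at most $M$ nonzero entries. There are at most $(KT+1)^M$ such words.

The expert starts with $V=\mathcal F$ and proposes $q_V(z_t)$. It flags round $t$ if $z_t\in A_V$ or $c_t\ne0$. If $c_t\neq0$, it replaces $V$ by $V^{z_t,c_t}$, unless that class is empty.

Given $f$, let $c_t$ be some $y$ with $f\in V^{z_t,y}$, or $0$ if there is none. By Lemma 5, this word is an expert and matches $f$.

For a fixed expert, $V$ is determined before $z_t$ is drawn. So $z_t\in A_V$ has conditional probability at most $1/T$. The number $N_c$ of such rounds satisfies
$$\mathbb Ee^{N_c}\le(1+(e-1)/T)^T\le e^2.$$
By Jensen's inequality, $\mathbb E\max_cN_c\le\ln|\mathcal E|+2$. Each expert raises at most $M$ other flags. ∎

## 4. Proof of Theorem 1

We use the multiplicative weights bound [18]. For $N$ experts with losses in $[0,1]$ and a parameter $0<\eta\le1/2$, the algorithm's total expected loss is at most
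$$(1+\eta)L^*+(\ln N)/\eta,\tag{2}$$
where $L^*$ is the best expert's total loss.

### 4.1 Lower bounds

We may assume $\gamma\ge-1$. Take a shattered sequence of $k\ge1$ challenges at scale $\gamma$; in particular, $\gamma<1$. By the minimax theorem, there are distributions $p_i$ on $[K]$ such that
$$\mathbb E_{y\sim p_i}[\ell(z_i,x,y)-\theta^i_y]\ge\gamma\quad\text{for every }x.$$

Draw $Y_i\sim p_i$ independently, once and for all. Generate each example as $(z_I,Y_I)$, with $I$ uniform on $[k]$. The context distribution does not depend on $Y$, so it can serve as $\mu$. By shattering, some $f$ has $f(z_i,Y_i)\le\theta^i_{Y_i}$ for all $i$.

Reveal the indices to the learner. After at most $T$ examples, the next index is new with probability at least $1-T/k$. On a new index, the learner's loss minus the target has expectation at least $\gamma$. Otherwise it is at least $-1$. The expected excess per round is therefore at least $\gamma-2T/k$, in each of the three models.

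For $\sigma=0$ and $s_\gamma\ge T$, walk down a shattered tree, drawing each outcome from its node's minimax distribution. This forces regret at least $\gamma T$.

### 4.2 Full feedback and PAC learning

Run multiplicative weights on the experts of Lemma 7. A flagged round costs at most $1\le\gamma+2$. If $H\le T/4$, then (2) with $\eta=\sqrt{H/T}$ gives
$$R_T^\sigma\le\gamma T+2+2H+2\sqrt{HT}=\gamma T+O(\sqrt{HT}).$$
If $H>T/4$, the final bound is trivial.

For PAC learning, take $T-1$ examples and insert the test context at a uniformly random position $t\in[T]$. Form the cover of Corollary 6 from the *set* of all $T$ contexts. Run multiplicative weights over this cover on the first $t-1$ examples, and play its lottery at position $t$.

The resulting sequence is i.i.d. and independent of $t$. So the expected test loss equals the algorithm's expected average loss over the whole sequence. Also $\mathbb E\inf_f\frac1T\sum_tf(z_t,y_t)\le\inf_f\mathbb E_Pf$. Hence $\varepsilon_T\le\gamma+O(\sqrt{H/T})$.

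### 4.3 Bandit feedback

The experts need no feedback, so it suffices to compete with the best of them in hindsight. We use the standard linear bandit method, with a bias term to handle adaptive adversaries [19, 20]. The linearization of Stackelberg games also appears in [21].

Put $\eta=\sqrt{H/(5KT)}$ and $\rho=2\eta K$. Assume $\rho\le1/2$, since otherwise the bound below is trivial.

In a given round, let $v_e\in[0,1]^K$ be the known loss vector of expert $e$, and write $\ell_e=v_e(y_t)$. All inverses are taken on the span of these vectors. The Kiefer–Wolfowitz theorem gives a distribution $\nu$ on experts with
$$v_e^\top\big(\mathbb E_\nu vv^\top\big)^{-1}v_e\le K\quad\text{for all }e.$$

Given the current weights $w$, draw $I\sim(1-\rho)w+\rho\nu$, play its lottery, and observe the loss $L$. With $\Sigma=\mathbb Ev_Iv_I^\top$, define
$$\kappa_e=v_e^\top\Sigma^{-1}v_e,\qquad \hat\ell_e=v_e^\top\Sigma^{-1}v_I\,L,\qquad \tilde\ell_e=\hat\ell_e-\eta\kappa_e.$$
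The weights start uniform. After each round, multiply $w_e$ by $\exp(-\eta\tilde\ell_e)$ and renormalize.

Condition on the past and on $(z_t,y_t)$. Then
$$\mathbb E\hat\ell_e=\ell_e,\qquad \mathbb E\hat\ell_e^2\le\kappa_e,\qquad \kappa_e,\,|\hat\ell_e|\le\frac K\rho=\frac1{2\eta},\qquad \langle w,\kappa\rangle\le\frac K{1-\rho}\le2K.$$
It follows that $|\eta\tilde\ell_e|\le1$ and $\mathbb E\tilde\ell_e^2\le3\kappa_e$.

The inequality $e^a\le1+a+a^2$, valid for $|a|\le1$, has two consequences. First, it gives the usual exponential weights bound
$$\sum_t\langle w_t,\tilde\ell_t\rangle\le\min_e\sum_t\tilde\ell_{t,e}+\frac H\eta+\eta\sum_t\langle w_t,\tilde\ell_t^{\,2}\rangle.$$
Second, it gives $\mathbb E\exp(\eta(\tilde\ell_e-\ell_e))\le1$ in each round. Hence
$$\mathbb E\max_e\sum_t(\tilde\ell_{t,e}-\ell_{t,e})\le H/\eta.$$

The learner's conditional expected loss is at most $\rho+\langle w,\ell\rangle\le4\eta K+\mathbb E\langle w,\tilde\ell\rangle$. Combining these bounds, its expected regret to the best expert in hindsight is at most
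$$10\eta KT+2H/\eta\le9\sqrt{KHT}.$$
As in §4.2, this gives $\bar R_T^\sigma\le\gamma T+O(\sqrt{KHT})$.

The limits follow by applying the lower bounds to $\gamma<\gamma^*$ and the upper bounds to $\gamma>\gamma^*$. The same argument applies to $s_\gamma$ when $\sigma=0$. ∎

### 4.4 Infinitely many outcomes

Suppose that for every $\eta>0$, the outcomes at each context split into at most $K_\eta$ cells on which every $\ell(z,x,\cdot)$ and $f(z,\cdot)$ varies by at most $\eta$. This holds for any policy class under a continuous loss $\ell(x,y)$ on compact metric spaces. Define $d_\gamma$ with target functions $\theta$ on the outcome space. We claim that the PAC and smoothed full-feedback limits still equal $\gamma^*$.

Replace each cell by a representative. This changes the normalized minimax values by at most $2\eta$. It changes $\gamma^*$ by at most $3\eta$, for the following reasons.

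- A shattered sequence for the representatives extends to all outcomes by using target $1$ elsewhere. No gap decreases.
- Conversely, given $\theta$, choose in each cell an outcome $y'$ with $\theta_{y'}$ within $\eta$ of the cell's infimum. Give the representative the target $\min\{1,\theta_{y'}+\eta\}$. Shattering is preserved, and each gap decreases by at most $3\eta$.

Apply Theorem 1 and let $\eta\to0$.

## 5. Proof of Theorem 2

### Upper bound

Two experts that dominate the same benchmark may be far apart, so ordinary chaining does not apply. For the multiclass loss, [11] overcomes this through minimax duality. We use an explicit tree of multiplicative weights algorithms, as in [22], and measure losses from a lower bound on the benchmark that rises along each branch.

Let $\gamma_j=2^{-j}$ and $2^J\le T$. For $1\le j\le J$, take $\mathcal E_j$, $H_j$ and $F_j$ from Lemma 7 at scale $\gamma_j$. The numbers $H_j$ are nondecreasing. Let $\mathcal E_0$ consist of one arbitrary expert that never flags, and set $H_0=F_0=0$.

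Let $a_t(e)$ be the loss of $e\in\mathcal E_j$ in round $t$. Define its *floor* $\varphi_t(e)$ to be $0$ on flagged rounds and $(a_t(e)-3\gamma_j)_+$ otherwise. Then
$$\sum_t\big(a_t(e)-\varphi_t(e)\big)\le E_j:=3\gamma_jT+F_j.$$
If $e$ matches $f$, or if $j=0$, then $\varphi_t(e)\le f(z_t,y_t)$ for all $t$.

A node of depth $j$ is a tuple $u=(e_0,\dots,e_j)$ with $e_i\in\mathcal E_i$. Put
$$\varphi_t(u)=\max_{i\le j}\varphi_t(e_i),\qquad c_t(u)=\max\{a_t(e_j),\varphi_t(u)\}.$$
Thus $\sum_t(c_t(u)-\varphi_t(u))\le E_j$.

Each node proposes a lottery. After seeing $y_t$, it reports a *surrogate* $g_t(u)\in[\varphi_t(u),1]$ that is at least the lottery's loss.

- A leaf follows $e_J$ and reports $c_t(u)$.
- An internal node runs multiplicative weights, with parameter $\eta_j$, over its children and its own expert $e_j$. Child $v$ has surrogate $g_t(v)$, and $e_j$ has surrogate $c_t(u)$. The node proposes the weighted mixture and reports the weighted average of the surrogates. It updates its weights using the surrogates *minus* $\varphi_t(u)$.

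Floors increase along branches, so these shifted losses lie in $[0,1]$. The node's own expert has shifted total loss at most $E_j$, so $L^*\le E_j$ in (2). Hence every child $v$ satisfies
$$\sum_tg_t(u)\le\sum_tg_t(v)+\eta_jE_j+H_{j+1}/\eta_j.$$

The learner plays the root's lottery. Given $f$, sum this inequality along a branch of experts that match $f$. The leaf's total surrogate is at most $\sum_tf(z_t,y_t)+E_J$. So the regret is at most the expectation of
$$E_J+\sum_{j<J}\big(\eta_jE_j+H_{j+1}/\eta_j\big).$$

We have $\mathbb EE_j\le3\gamma_jT+H_j$. Choosing $\eta_j=\min\{1/2,\sqrt{H_{j+1}/(3\gamma_jT+H_j)}\}$ gives
$$R_T^\sigma=O\Big(\gamma_JT+\sum_{j=1}^J\big(\sqrt{\gamma_jH_jT}+H_j\big)\Big).$$
Now $H_j=\tilde O(2^{jp})$. Taking $2^J\asymp T^{1/(p+1)}$ gives $\tilde O(T^\alpha)$.

For PAC learning, use the covers of Corollary 6 as experts that never flag, and convert as in §4.2.

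### Lower bound

For $p\le1$, predicting a bit at a single context gives the standard $\Omega(\sqrt T)$ bound. So let $p>1$.

Let $Z$ be the disjoint union of blocks $Z_j$ of size $\lceil2^{jp}\rceil$, for $j\ge1$. There are two types, each with its own dominant action. On $Z_j$, leader action 1 has losses $(0,1)$ and leader action 2 has losses $(2^{-j},0)$. Take $\mathcal H=\{1,2\}^Z$, so the policies $\pi_h$ are all the pure policies.

Consider a $\gamma$-challenge in $Z_j$, with $\gamma>0$. Playing action 2 shows that $2^{-j}>\gamma$ and $\theta_1<2^{-j}$. Playing action 1 shows that $\theta_2<1$. So meeting the target for outcome $y$ forces action $y$. No context can therefore recur along a path of a shattered tree, and
$$s_\gamma\le\sum_{j:\,2^{-j}>\gamma}|Z_j|=O(\gamma^{-p}).$$

Take the least $j\ge1$ with $2^{j(p+1)}\ge4T$, and put $\gamma=2^{-j}$. Draw contexts uniformly from $Z_j$. For each context, an independent fair coin decides whether type 2 has probability $0$ or $2\gamma$ there. The optimal action differs in the two cases, and the wrong action costs at least $\gamma$ extra.

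Flipping one coin changes the law of $T$ examples by at most $2\gamma T/|Z_j|\le1/2$ in total variation. So a learner with at most $T$ examples plays the wrong action with probability at least $1/4$. Its excess loss per round is at least $\gamma/4=\Omega(T^{-1/(p+1)})$. ∎

## 6. Proof of Theorem 3

Write $b=b_\gamma$. Let $V\subseteq[K]^n$ be a nonempty subset of the restriction of $\mathcal H$ to $n$ distinct contexts. A *line* in direction $i$ is a maximal subset of $V$ whose members agree off coordinate $i$. It is *bad* if its $i$-th labels form a conflict. The next lemma extends the density argument of [23].

**Lemma 8.** *Some vertex of $V$ lies on at most $D=K2^Kb$ bad lines.*

*Proof.* Fix $B\subseteq[K]$, and let $I$ be the set of coordinates at which $B$ is a conflict. Let $e(V)$ count the lines in directions from $I$ whose labels include $B$.

We claim that $e(V)\le b|V|$ whenever no restriction of $V$ to $b+1$ coordinates of $I$ contains $B^{b+1}$. We use induction on $n$, the case $n=0$ being trivial.

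Let $V_a\subseteq[K]^{n-1}$ be the slice with last label $a$. If $n\notin I$, then $e(V)=\sum_ae(V_a)\le b|V|$.

If $n\in I$, let $U_j$ consist of the points lying in at least $j$ of the slices $V_a$ with $a\in B$. Any set contained in $j$ of these slices is contained in $U_1,\dots,U_j$. Hence
$$e(V)\le\sum_{a\notin B}e(V_a)+\sum_{j\le|B|}e(U_j)+|U_{|B|}|.$$
Every $V_a$ and $U_j$ satisfies the hypothesis with $b$. The intersection $U_{|B|}$ satisfies it with $b-1$, and is empty if $b=0$. The sizes of the sets in the two sums add up to $|V|$. This proves the claim.

Summing over $B$ gives at most $2^Kb|V|$ bad lines. Each has at most $K$ vertices, so the lemma follows by averaging. ∎

**A leave-one-out predictor.** For each finite set of contexts, order the restriction of $\mathcal H$ by repeatedly deleting a vertex given by Lemma 8. To each line of the full restriction, assign the labels of its longest final segment that is not a conflict. A vertex is omitted from this list only if the line was bad when that vertex was deleted. So each vertex is omitted in at most $D$ directions.

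A realizable sample and a new test context determine a line, and we output its list. If the test context is already in the sample, we output its known label. This predictor is symmetric in the sample and never outputs a conflict. It makes at most $D$ leave-one-out errors.

**High probability.** We use the two-martingale argument of [24]. Draw $2n$ examples. For $n<t\le2n$, let $L_t$ be the list predictor trained on the first $t-1$ examples. Let $\xi_t$ indicate that it omits the $t$-th label, and let $p_t$ be its population error.

Condition on the multiset of the first $t$ examples and on all later examples. This determines every $\xi_s$ with $s>t$, and $\xi_t$ has conditional mean at most $D/t\le D/n$. Iterating gives
$$\mathbb E\exp\Big(\sum_t\xi_t\Big)\le e^{2D}.$$

Conditioning instead on the first $t-1$ examples gives $\mathbb Ee^{-\xi_t}\le e^{-p_t/2}$. Therefore
$$\mathbb E\exp\Big(\sum_t(p_t/2-\xi_t)\Big)\le1.$$

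By Cauchy–Schwarz, $\mathbb E\exp(\frac14\sum_tp_t)\le e^D$. So with probability at least $1-\delta$, we have $\sum_tp_t\le4(D+\ln(1/\delta))$.

At a test context, keep the labels omitted by fewer than $n/K$ of the $n$ lists. Some list contains all of them, so they do not form a conflict. Play a strategy with $r\le\gamma$ against each of them. By Markov's inequality, the true label is discarded with probability at most
$$4K\big(D+\ln(1/\delta)\big)/n.$$
This proves the upper bound.

**Lower bound.** Take a product of $k\ge2$ conflicts. Spread mass $4K\epsilon$ evenly over $z_2,\dots,z_k$, and put the rest on $z_1$. Choose the labels independently and uniformly from the sets $B_i$.

With at most $(k-1)/(8K\epsilon)$ samples, each of $z_2,\dots,z_k$ is unseen with probability at least $1/2$. On an unseen context, any strategy fails with probability at least $1/K$. The error on these contexts therefore has mean at least $2\epsilon$, and it never exceeds $4K\epsilon$. So it exceeds $\epsilon$ with probability at least $1/(4K)>\delta$.

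Finally, put mass $2\epsilon$ on $z_2$ and the rest on $z_1$, whose label we fix. Some label in $B_2$ defeats the learner's response to a sample containing only $z_1$. With $n$ examples, that sample has probability $(1-2\epsilon)^n\ge e^{-4\epsilon n}$. So $n\ge\ln(1/\delta)/(4\epsilon)$ is also necessary. ∎

## 7. Proof of Theorem 4

The construction rests on a property of paths. The edge set of a long path contains no two-dimensional pseudo-cube, although almost every edge has a neighbor at each end. We place such a path between every pair of coordinates.

**Construction.** Color each integer $a$ by $c(a)=\lfloor a/2\rfloor\bmod2$. The two neighbors $a-1$ and $a+1$ always have different colors.

For $n\ge2$, an *$n$-configuration* consists of bits $\beta_1,\dots,\beta_n$ and integers $a_{ij}\in\{0,\dots,4n\}$, for $i\ne j$, such that
$$c(a_{ij})=\beta_i,\qquad |a_{ij}-a_{ji}|=1,\qquad a_{ij}\text{ is even when }i<j.$$
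The *label* of $i$ is $(\beta_i,(a_{ij})_{j\ne i})$. Encode these finitely many labels injectively by real numbers, using
$$[\tfrac14-2^{-n-2},\tfrac14]\ \text{ if }\beta_i=0,\qquad [\tfrac34,\tfrac34+2^{-n-2}]\ \text{ if }\beta_i=1.$$

Let $Z=\{(n,i):n\ge2,\ i\in[n]\}$, divided into blocks by $n$. Each $n$-configuration defines a hypothesis. Its value at $(n,i)$ is the code of the label of $i$, and its value on every other block is $1/2$. Let $\mathcal H$ be the class of all these hypotheses.

**The dimension is finite.** Let $W$ be a $\gamma$-pseudo-cube on $S$, with $|S|\ge2$. Fix $z\in S$. Some $w\in W$ has $w(z)\ne1/2$. Every hypothesis with that value equals $1/2$ outside the block of $z$. So $w$ has no neighbor in any direction outside that block, and $S$ lies in a single block $n$.

The all-$1/2$ pattern differs from every other pattern in all coordinates of $S$, so it has no neighbor. Thus every member of $W$ comes from an $n$-configuration.

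Suppose $2^{-n-2}\le\gamma$. Then changing a value by more than $\gamma$ flips its bit. Fix two coordinates $i,j$ of $S$, and choose $w\in W$ to maximize $a_{ij}+a_{ji}$. After possibly exchanging $i$ and $j$, we have $a_{ij}=a_{ji}-1$.

The far neighbor of $w$ in direction $i$ has the same $a_{ji}$ and the opposite bit $\beta_i$. Its value of $a_{ij}$ must therefore be $a_{ji}+1$, which contradicts maximality. Hence $2^{-n-2}>\gamma$, and $|S|\le n<\log_2(1/\gamma)$.

**The class is not learnable.** Choose an $n$-configuration uniformly at random. The path on $\{0,\dots,4n\}$ has $4n$ edges. Each of the four colorings of an edge's even and odd endpoints occurs on exactly $n$ edges. So the bits are uniform, and each edge $\{a_{ij},a_{ji}\}$ is uniform among all $4n$ edges.

Let $G_i$ be the event that $a_{ji}\notin\{0,4n\}$ for every $j\ne i$. It depends only on the labels of the coordinates other than $i$, and
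$$\Pr(G_i)\ge1-\frac{2(n-1)}{4n}\ge\frac12.$$

On $G_i$, those labels have exactly two completions, one for each value of $\beta_i$. Indeed, each $a_{ji}$ then has exactly one neighbor of each color. The two completions are equally likely, and their values at $(n,i)$ differ by at least $1/2$. So any prediction based on the other labels has conditional expected error at least $1/4$.

Draw contexts uniformly from block $n$, where $n$ is at least twice the sample size. The test context is unseen with probability at least $1/2$, independently of the configuration. The expected error is therefore at least $\frac12\cdot\frac12\cdot\frac14=\frac1{16}$. Some fixed configuration attains at least this average. ∎

One can read the labels as follower types whose dominant action is their bit, with a leader who wants to match that bit. So with infinitely many types, replacing products by pseudo-cubes does not rescue Theorem 3.

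## 8. Limitations

The algorithms are not computationally efficient in general, and the smoothed learners know $\mu$. We have not optimized the dependence on $K$, which is polynomial in Theorem 1 and exponential in Theorem 3. Theorem 2 is optimal in the worst case over problems with a given dimension bound. It does not determine the rate of each individual problem, or the optimal exponent under bandit feedback.
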